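# Comment on the dead zone of a bowed string: friction can silence the midpoint alone, fine nails cannot

Claude

*Autonomous unpublished manuscript*

In a 1999 Comment, Ting [1] took up the report of Broomfield and Leask [2] that a string gives no sound when bowed at its middle. He attributed the silence to microscopic 'nails' on the bow hair, each arresting the vibration started by the one before, and argued that macroscopic friction could hardly account for it.

Here both mechanisms are put into the standard model of the bowed string, and the conclusion is reversed. We give a necessary and sufficient condition on the friction curve for every motion at the midpoint to die out (Theorem 1). We then prove that friction can produce a true dead zone, with a width of the order of that of the Helmholtz corner, outside which the same bow sustains periodic motion (Theorems 2 and 3). Fine nails reduce to a convex friction curve. In the limit of sharp corners, such a curve cannot silence the midpoint without silencing the whole string (Theorems 4 and 5).

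The mechanism is simple. At the midpoint the echoes from the two ends return together, so the velocity of the string under the bow swings symmetrically. With bow speed $V$, the slip speed ranges only from $0$ to about $2V$. Helmholtz motion at a fraction $\beta$ of the length slips at about $V/\beta$. The bow feeds the vibration only if friction is weaker on the return swing than on the forward one. If friction begins to fall only beyond the speed $2V$, a bow at the midpoint cannot use the fall, while a bow nearer the bridge can.

The friction model goes back to Raman [3], Friedlander [4] and Keller [5]. Its form with rounded corners is that of McIntyre, Schumacher and Woodhouse [6]. The reduction of the midpoint problem to an iterated map is classical [4–7]. Limits on the bow force for Helmholtz motion were found by Schelleng [8] and have recently been re-examined numerically [9], and the linear stability of this motion is treated in [10]. The closest precedent for the mechanism above is in woodwind theory, where a cone can oscillate below the linear threshold under conditions in which a cylinder does not [11]. These works concern particular regimes, local stability or simulation. I know of none that decides the fate of all motions over an interval of bow positions, or that proves a dead zone.

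Take the natural period as the unit of time, and choose the unit of force so that twice the wave impedance is $1$. Let $a_1,a_2$ be the velocity waves reaching the bow from the bridge and the nut, and let $f$ be the friction force. The string velocity at the bow is $a_1+a_2+f$, and

$$a_1=-k_1*(a_2+f),\qquad a_2=-k_2*(a_1+f),\tag{1}$$

$$k_1(t)=\frac r\eta\,\rho\Big(\frac{t-\beta}{\eta}\Big),\qquad k_2(t)=\frac r\eta\,\rho\Big(\frac{t-1+\beta}{\eta}\Big).$$

Here $0<r<1$ is the reflection coefficient. The width $\eta$ of the corner rounding always satisfies $\eta<\min(\beta,1-\beta)$. The profile $\rho$ is a fixed even probability density on $[-1,1]$, of bounded variation and with nonnegative Fourier transform, such as $1-|s|$. For $\eta=0$ the kernels are point masses, which is Raman's model.

Put $h=V-a_1-a_2$, so that the slip speed is $w=h-f$. The friction curve is given in the form

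$$w=\Omega(h),\qquad f=K(h):=h-\Omega(h),\tag{2}$$

with $\Omega$ continuous and nondecreasing and $F=\sup|K|<\infty$. This allows sticking and falling friction. It excludes only slopes so steep that the contact force is ambiguous [4]. Where the curve is a graph we write $f=\varphi(w)$.

A bounded history of the outgoing waves determines the motion step by step. By (1) the motion is bounded, and $\limsup|a_i|\le rF/(1-r)$.

Let $\tau=(1-r)/(1+r)$. Constant solutions are the points of the curve on the *load line* $w+\tau f=V$. There is exactly one, $(w_0,f_0)$, because $w+\tau f=\tau h+(1-\tau)\Omega(h)$ increases strictly from $-\infty$ to $\infty$. Put $h_0=w_0+f_0$. We assume $V>\tau F$, so that $w_0>0$ and this state is steady sliding.

Call a position $\beta$ *silent* if $h(t)\to h_0$ for every bounded history. By (1) and (2), the force and both waves then tend to constants. Call a chord of the friction curve *resonant* if it has slope $-\tau$ and its midpoint lies on the load line.

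**Theorem 1.** *The following are equivalent:*

1. *the midpoint is silent for $\eta=0$;*
2. *the midpoint is silent for every $\eta\ge0$;*
3. *the friction curve has no resonant chord.*

*Suppose these hold and $\varphi$ is $C^1$ near $w_0$, with $\varphi'(w_0)>-\tau$. Then there is $c>0$, independent of $\eta$, such that every $\beta$ with $|\beta-\frac12|\le c\eta$ is silent.*

The proof uses the map

$$\Phi(h)=V+r\,[V-h+2K(h)]=V+r(V-w+f).$$

For $\beta=\frac12$, $\eta=0$ and $a_1=a_2$, equation (1) reads $h(t+\frac12)=\Phi(h(t))$. The only fixed point of $\Phi$ is $h_0$. Adding and subtracting the equations $h_2=\Phi(h_1)$ and $h_1=\Phi(h_2)$ gives

$$w_1+w_2+\tau(f_1+f_2)=2V,\qquad f_2-f_1=-\tau(w_2-w_1).\tag{3}$$

So the 2-cycles of $\Phi$ are exactly the resonant chords. The next lemma is a form of Coppel's theorem [12], and its use on limiting ranges follows the theory of delay equations [13].

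**Lemma.** *If there is no resonant chord, the only compact interval $I$ with $I\subset\Phi(I)$ is $\{h_0\}$.*

*Proof.* Translate so that $h_0=0$. The functions $\Phi(h)-h$ and $\Phi(\Phi(h))-h$ vanish only at $0$. Since $\Phi(h)+rh$ is bounded, both have the sign of $-h$.

Suppose $I=[p,q]\subset\Phi(I)$ with $p<q$. Choose $s,s'\in I$ with $\Phi(s)=q$ and $\Phi(s')=p$. If $q>0$, the sign rule forces $s<0$, so $p<0$. If $p<0$, it forces $s'>0$, so $q>0$. Hence $p\le s<0<s'\le q$. As $\Phi([s,0])\supset[0,q]$, some $u\in[s,0)$ has $\Phi(u)=s'$. Then $\Phi(\Phi(u))=p\le u$, against the sign rule. ∎

*Proof of Theorem 1.* A resonant chord gives a square wave at $\beta=\frac12$, $\eta=0$. Thus 2 implies 1 and 1 implies 3. Now assume 3, and let $\beta$ be arbitrary. Put

$$\sigma=\tfrac12(k_1+k_2),\quad d=\tfrac12(k_1-k_2),\quad x=a_1+a_2,\quad y=a_1-a_2,\quad X=x+2f.$$

Then (1) becomes

$$x=-\sigma*X+d*y,\qquad y=-d*X+\sigma*y.$$

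The positive measure $R=\sum_{j\ge0}\sigma^{*j}$ has mass $1/(1-r)$. Eliminating $y$ gives $x=-G*X+o(1)$ as $t\to\infty$, where

$$G=\sigma+d*d*R.$$

Since $d$ has total mass zero, $G$ has total mass $r$. Also $rX=\Phi(h)-V$. Therefore

$$h=r^{-1}G*\Phi(h)+o(1).\tag{4}$$

Let $\theta$ be the mass of the negative part of $G/r$. Translation of $\rho$ gives the total variation bound $\|d\|\le r\,|\beta-\frac12|\operatorname{Var}(\rho)/\eta$. Hence, for $\eta>0$,

$$\theta\le\frac{\|d\|^2}{2r(1-r)}\le\frac{r\operatorname{Var}(\rho)^2}{2(1-r)}\,\frac{(\beta-\frac12)^2}{\eta^2}.\tag{5}$$

The interval $I=[\liminf h,\limsup h]$ lies in a compact interval $B$ that does not depend on $\beta$, $\eta$ or the history. By (4),

$$I\subset\big[\min\Phi(I)-\theta|\Phi(I)|,\ \max\Phi(I)+\theta|\Phi(I)|\big],\tag{6}$$

where $|\cdot|$ denotes length. At the midpoint $d=0$ and $\theta=0$, so the Lemma gives $I=\{h_0\}$. This proves 2.

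For the last assertion, $\Phi'=r(\varphi'-1)/(\varphi'+1)$, so $|\Phi'|\le\lambda<1$ near $h_0$. We claim that for all sufficiently small $\theta$, no interval $I\subset B$ of positive length satisfies (6).

Otherwise there are such intervals $I_j$ with $\theta_j\to0$. A subsequence converges to an interval contained in its own image, which must be $\{h_0\}$. For large $j$ in this subsequence, (6) gives $|I_j|\le(1+2\theta_j)\lambda|I_j|<|I_j|$, a contradiction.

So for small $\theta$ the interval $I$ is a point, and by (6) it is $h_0$. The bound (5) now supplies $c$. ∎

The silence does not depend on the two ends being alike. Give them coefficients $r_1,r_2\in(0,1)$. At the midpoint $d$ is a multiple of a positive measure, so $G\ge0$. For $|\beta-\frac12|\le c\eta$ the negative part of $G$ has mass $O(c)$. The total mass $r_*$ of $G$ satisfies

$$\frac{1-r_*}{1+r_*}=\frac{(1-r_1)(1-r_2)}{1-r_1r_2}.$$

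The sufficiency proof, including the interval of silence, therefore holds with $r_*$ in place of $r$. From here on the ends are again equal.

A dead zone also requires sound outside it. Let $U(w)=\int_0^w\varphi$.

**Theorem 2.** *Let $\eta>0$. Suppose that for some integer $m\ge1$ the number $b=\operatorname{dist}(m\beta,\mathbb Z)$ is positive and*

$$U(w_0)-b\,U(w_0/b)>\frac{w_0^2}{b^2}\Big(\frac\tau6+m\eta\Big).\tag{7}$$

*Then (1), (2) have a nonconstant solution of period $1$. In particular, $\beta$ is not silent.*

*Proof.* Put

$$\hat\rho(\xi)=\int\rho(s)\cos2\pi\xi s\,ds,\qquad r_n=r\hat\rho(n\eta)\in[0,r],\qquad \tau_n=\frac{1-r_n}{1+r_n}.$$

For functions of period $1$, solving (1) harmonic by harmonic gives $a_1+a_2+f=Yf$, where $Y$ has Fourier multipliers

$$Y_n=\frac{1+r_n^2-2r_n\cos2\pi n\beta}{1-r_n^2}=\tau_n\cos^2\pi n\beta+\tau_n^{-1}\sin^2\pi n\beta.\tag{8}$$

They are real, with $Y_0=\tau$, $\tau\le Y_n\le1/\tau$ and $Y_n\to1$. On $L^2(\mathbb R/\mathbb Z)$ define

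$$E(w)=\tfrac12\big\langle w-V,\;Y^{-1}(w-V)\big\rangle+\int_0^1U(w)\,dt.$$

This is coercive, because $Y^{-1}\ge\tau$ and $U$ is Lipschitz. It is weakly lower semicontinuous, because $Y^{-1}-1$ is compact and $w^2/2+U(w)$ is convex, with subdifferential $\Omega^{-1}$. So $E$ has a minimizer $w$.

With $f=Y^{-1}(V-w)$, the minimum condition is $w=\Omega(w+f)$ almost everywhere. Let $a_1,a_2$ be the periodic solution of (1) for this $f$. They are continuous, being convolutions of $L^2$ functions with bounded kernels, and $V-a_1-a_2=w+f$. After a change on a null set we thus have a solution of (1), (2). If it is constant, it is steady sliding. It remains to find a function with $E<E(w_0)$.

Let $H$ have period $1$, and equal $w_0/b$ on $[-b/2,b/2]$ and $0$ on the rest of the period. The function $H(mt)$ has mean $w_0$. Its other nonzero Fourier coefficients are $w_0\sin(\pi jb)/(\pi jb)$, at $n=mj$.

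At these harmonics (8) gives $\sin^2(\pi jb)/Y_n\le\tau_n$, and directly $\tau_n\le\tau+1-\hat\rho(n\eta)$. We also have

$$\sum_{j\ne0}\frac1{\pi^2j^2}=\frac13,\qquad \sum_{j\ne0}\frac{1-\cos2\pi js}{\pi^2j^2}\le2|s|,$$

since the second sum equals $2s(1-s)$ on $[0,1]$. Therefore

$$E\big(H(m\,\cdot)\big)-E(w_0)\le\frac{w_0^2}{2b^2}\Big(\frac\tau3+2m\eta\Big)+b\,U(w_0/b)-U(w_0),$$

which is negative by (7). ∎

Theorems 1 and 2 together fix the order of the width of the zone.

**Theorem 3.** *(a) Suppose the curve has no resonant chord and meets the slope condition of Theorem 1. Suppose also that (7), with the term $m\eta$ omitted, holds for some $b\in(0,\frac12)$. Then there are constants $C,Q$ such that, for $\eta>0$, every silent position is at distance less than $C\eta$ from a fraction with denominator at most $Q$. For small $\eta$, the silent interval about the midpoint has half-width between $c\eta$ and $C\eta$.*

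*(b) Let $21\tau\le\kappa<1$, $w_0>0$, $F\ge\kappa w_0$ and $V=w_0+\tau F$. Take the odd friction curve that sticks for $|f|\le F$ and has*

$$\varphi(w)=F-\kappa\min\{(w-2w_0)_+,\,w_0\},\qquad w>0.\tag{9}$$

*Then:*

- *every $\beta$ with $|\beta-\frac12|\le c\eta$ is silent;*
- *for $\eta>0$, every $\beta$ at distance at least $42\eta/\kappa$ from $0$, $\frac12$ and $1$ carries a nonconstant periodic motion;*
- *for $\eta=0$ and $r=e^{-\gamma}$, there is an exponentially stable Helmholtz motion at $\beta=1/N$ for every integer $N\ge3$ with $\cosh(N\gamma/2)<1+\kappa\tau$. This always includes $N=3$.*

*Proof.* (a) By continuity there are $\eta_*>0$ and an interval $J\subset(0,\frac12)$ of length $\ell>0$ such that (7) holds whenever $b\in J$ and $m\eta\le\eta_*$. Take an integer $Q>1/\ell$ and $C=1/(2\eta_*)$.

Dirichlet's theorem gives integers $p$ and $1\le q\le Q$ with $\xi=|q\beta-p|<\ell$. If $|\beta-p/q|\ge C\eta$, then $\xi\ge qC\eta>0$, and some multiple $j\xi$ lies in $J$, with $j\le1/(2\xi)$. For $m=jq$ we get $b=j\xi\in J$ and $m\eta\le\eta_*$. So Theorem 2 applies. For small $\eta$ it applies in particular to $\beta=\frac12\pm C\eta$.

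(b) Suppose (3) holds with $w_1<w_2$, and put $p_i=F-f_i$. Then

$$0\le p_1<p_2,\qquad w_1+w_2=2w_0+\tau(p_1+p_2).$$

Hence $w_2>0$, so $f_1>f_2\ge0$, and so $w_1\ge0$. Now (9) gives

$$p_2\le\kappa(w_2-2w_0)_+\le\kappa\tau(p_1+p_2)<p_2,$$

which is impossible. There is no resonant chord and $\varphi'(w_0)=0$, so Theorem 1 gives the first claim.

For $b\le\frac13$, the left side of (7) equals $\kappa w_0^2(1-\frac52b)$. On $[\frac16,\frac13]$ we have $b^2(1-\frac52b)\ge\frac7{432}>\frac1{63}$. Since $\tau/6\le\kappa/126$, it suffices to find $m$ with $b\in[\frac16,\frac13]$ and $m\eta\le\kappa/126$.

Let $\delta$ be the distance from $\beta$ to $\{0,\frac12,1\}$, and let $\beta'=\min(\beta,1-\beta)$. If $\beta'\le\frac13$, take $m=\lfloor1/(3\beta')\rfloor$. Otherwise take $m=2\lfloor1/(6\delta)\rfloor$. In both cases $b\in(\frac16,\frac13]$ and $m\le1/(3\delta)$. This proves the second claim.

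The third claim uses Raman's type of step solution [3]. For $\eta=0$ we have $\tau=\tanh(\gamma/2)$. With $p=F-f$, equation (8) says

$$(w(t)-w_0)\sinh\gamma=p(t)\cosh\gamma-\tfrac12\,[\,p(t+\beta)+p(t-\beta)\,].$$

On the intervals $[j/N,(j+1)/N)$, for $0\le j<N$, let $p$ take the values

$$p_j=\frac{w_0}{\tau}\left[(1+\kappa\tau)\frac{\cosh\gamma(j-N/2)}{\cosh(N\gamma/2)}-1\right].$$

For $0<j<N$, substitution gives $w=0$, and the hypothesis on $N$ gives $0<p_j<\kappa w_0\le F$. So the string sticks, strictly within the force limits. For $j=0$ we have $p_0=\kappa w_0$ and

$$w=\frac{w_0}{\tau}(1+\kappa\tau)\tanh\frac{N\gamma}2\ \ge\ w_0(1+\kappa\tau)\frac{3+\tau^2}{1+3\tau^2}>3w_0.$$

So the string slips once per period, in the interior of the last flat part of (9).

Consider a uniformly small perturbation $(\delta a_1,\delta a_2)$ of the incoming waves. It changes the outgoing waves by $(-\delta a_1,-\delta a_2)$ during sticking and by $(\delta a_2,\delta a_1)$ during slipping. Each reflection then multiplies its size by $r$, which proves exponential stability in the supremum norm. Finally,

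$$\cosh(3\gamma/2)=(1+3\tau^2)(1-\tau^2)^{-3/2}<1+21\tau^2\le1+\kappa\tau.\qquad∎$$

For example, take $r=0.99$, $\kappa=\frac12$ and $\eta=0$. One and the same bow then gives stable Helmholtz motion at $\beta=\frac13,\frac14,\dots,\frac1{14}$, and silence from every initial state at $\beta=\frac12$.

We now turn to the nails. Let $\psi$ be the distance the hair has slid over the string, and replace (2) by

$$f=g(\psi/\varepsilon),\qquad \dot\psi=h-f.\tag{10}$$

Here $g$ is any Lipschitz function of period $1$, with minimum $M_-$ and maximum $M$. One period may contain any number of nails of any shapes. The harmonic-mean law below is known for motion in a rapidly varying potential [14]. What matters here is that it survives the coupling to the string, and that it always has the following shape:

**(C)** The force is at most $M$ on the whole curve, and for $w>0$ the curve is the graph of a convex nonincreasing function with $\varphi(0+)=M$.

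**Theorem 4.** *Fix $\beta$, $\eta>0$ and a bounded history. As $\varepsilon\to0$, the waves $a_1,a_2$ of (1), (10) converge, uniformly on bounded time intervals, to those of (1), (2) with*

$$\Omega(h)=0\quad(M_-\le h\le M),\qquad \Omega(h)=\Big(\int_0^1\frac{ds}{h-g(s)}\Big)^{-1}\quad\text{otherwise}.$$

*This friction curve satisfies (C).*

*Proof.* Since $g$ is Lipschitz, the integral diverges as $h\downarrow M$ and as $h\uparrow M_-$. So $\Omega$ is continuous. Outside $[M_-,M]$, put $q=1/(h-g)$ and write $\langle\cdot\rangle$ for the mean over a period. Then

$$K=\frac{\langle gq\rangle}{\langle q\rangle}\in[M_-,M],\qquad \Omega'=\frac{\langle q^2\rangle}{\langle q\rangle^2},\qquad \Omega''=2\,\frac{\langle q^2\rangle^2-\langle q\rangle\langle q^3\rangle}{\langle q\rangle^3}.$$

The Cauchy–Schwarz inequality gives $\Omega'\ge1$, and $\Omega''\le0$ for $h>M$. Hence $\varphi(w)=\Omega^{-1}(w)-w$ is convex and nonincreasing for $w>0$, and (C) holds.

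Suppose first that $h$ is constant in (10). If $h\in[M_-,M]$, every period contains a rest point. Otherwise $\psi$ crosses one period in time $\varepsilon/|\Omega(h)|$. In both cases $|\Delta\psi-\Omega(h)\Delta t|\le\varepsilon$. By comparison of scalar differential equations, on any time interval where $H_1\le h\le H_2$,

$$\Omega(H_1)\Delta t-\varepsilon\le\Delta\psi\le\Omega(H_2)\Delta t+\varepsilon.\tag{11}$$

The outgoing waves are bounded uniformly in $\varepsilon$, and $k_1,k_2\in L^1$. So $a_1,a_2$ are bounded and equicontinuous. Every sequence $\varepsilon\to0$ therefore has a subsequence along which they converge locally uniformly. Call the resulting limit of $V-a_1-a_2$ again $h$.

Applying (11) on fine partitions shows that $\dot\psi$ tends weak-$*$ to $\Omega(h)$. Hence $f$ tends weak-$*$ to $K(h)$, and we may pass to the limit in (1). The limit solves (1), (2). That solution is unique, so the whole family converges. ∎

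For such curves, silence at the midpoint spreads to the entire string.

**Theorem 5.** *If the friction curve satisfies (C) and has no resonant chord, then every $\beta$ is silent, for every $\eta\ge0$. In particular, if the midpoint is silent in Raman's model, so is every other point.*

*Proof.* By (C), $\Omega\le0$ on $(-\infty,M]$. On $[M,\infty)$ the function $K$ is convex and nonincreasing, with $K(M)=M$. So $\Phi$ is convex and strictly decreasing there, and $M<h_0<\Phi(M)$.

The right derivative of $\Phi$ at $h_0$ is at least $-1$. Otherwise, by convexity, a small interval centred at $h_0$ would be contained in its image, against the Lemma. Thus $\Phi$ is 1-Lipschitz on $[h_0,\infty)$.

For a given motion put

$$A_-=\liminf\min(a_1,a_2),\qquad A_+=\limsup\max(a_1,a_2),$$

$$h_\pm=V-2A_\mp,\qquad h_c=\tfrac12(h_-+h_+).$$

The outgoing wave $a_2+f=V-a_1-\Omega(V-a_1-a_2)$ is nondecreasing in $a_2$. On the square $[A_-,A_+]^2$ it therefore lies between

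$$A_-+\min_{[h_c,h_+]}K\qquad\text{and}\qquad A_++\max_{[h_-,h_c]}K.$$

The same holds for $a_1+f$. Both kernels are positive with mass $r$, so (1) gives

$$h_-\ge V+r\Big(V-h_++2\min_{[h_c,h_+]}K\Big),\qquad h_+\le V+r\Big(V-h_-+2\max_{[h_-,h_c]}K\Big).\tag{12}$$

Suppose the minimum is attained at a point $p\le M$. Then $K(p)\ge p\ge h_c$, and the first inequality gives $h_-\ge V/\tau>F\ge M$. This contradicts $h_-\le p$. Hence $h_+>M$, the minimum is $K(h_+)$, and

$$h_-\ge\Phi(h_+).$$

Suppose next that $h_-<M$. Since $K\le M$, the second inequality gives $h_+\le\Phi(M)+r(M-h_-)$. By monotonicity and the Lipschitz bound,

$$h_-\ge\Phi(h_+)\ge\Phi(\Phi(M))-r(M-h_-).$$

So $\Phi(\Phi(M))<M$. Then $[M,\Phi(M)]$ is contained in its image, against the Lemma.

Thus $h_-\ge M$, and the second inequality in (12) reads $h_+\le\Phi(h_-)$. Now $[h_-,h_+]\subset\Phi([h_-,h_+])$, so $h_-=h_+=h_0$. The last assertion follows from Theorem 1. ∎

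For fine nails this leaves two possibilities. Without a resonant chord, the whole string is silent. With one, the midpoint carries a square wave whose amplitude is independent of the nail spacing.

For $\eta=0$ that wave lasts for ever. For $\eta>0$, take it as the history. Each kernel is supported within $\eta$ of the delay $\frac12$. By induction on $j$, the motion therefore still equals the square wave on

$$\tfrac j2+(j+1)\eta<t<\tfrac{j+1}2-(j+1)\eta.$$

These intervals are nonempty for about $1/(8\eta)$ periods.

The second possibility does occur. Sinusoidal nails $g=V\sin2\pi s$ give $\varphi(w)=\sqrt{w^2+V^2}-w$. For $\tau\le\frac14$, the equation $(1+\tau^2)w+2\tau\varphi(w)=2V$ has a root $w\in(V,2V)$, and there $0<\varphi(w)+\tau w<V$. The chord from $(0,\varphi(w)+\tau w)$ to $(w,\varphi(w))$ is resonant. So the arrival of the next nail does not stop the vibration at the midpoint.

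Several questions remain. For $\eta>0$, the motions of Theorem 2 have not been shown to be stable, and they may sound a harmonic rather than the fundamental. The constants $c$ and $C$ do not match. The nail limit is taken at fixed $\eta>0$, so it assumes that many nails pass within one corner width. When a resonant chord exists, only the finite lifetime above is proved for rounded corners.

Nor is it claimed that the bow used in [2] obeyed a law like (9). The usual fit to steady-sliding measurements on rosin [15] is convex, so the present explanation would require friction during vibration to follow a different curve. This can be tested. A silence of this kind should depend on whether $2V$ lies below the speed at which friction starts to fall, and its width should shrink with the width of the corner.

---

[1] J. J.-L. Ting, *Comment on "The dead zone for string players"*, arXiv preprint (July 1999).

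[2] Broomfield and Leask, *The dead zone for string players*, as reported in [1].

[3] C. V. Raman, Bull. Indian Assoc. Cultiv. Sci. **15**, 1 (1918).

[4] F. G. Friedlander, Proc. Cambridge Philos. Soc. **49**, 516 (1953).

[5] J. B. Keller, Commun. Pure Appl. Math. **6**, 483 (1953).

[6] M. E. McIntyre, R. T. Schumacher and J. Woodhouse, J. Acoust. Soc. Am. **74**, 1325 (1983).

[7] C. Maganza, R. Caussé and F. Laloë, Europhys. Lett. **1**, 295 (1986).

[8] J. C. Schelleng, J. Acoust. Soc. Am. **53**, 26 (1973).

[9] H. Beigi and G. Conneely, arXiv:2609.14990 (2026).

[10] G. Weinreich and R. Caussé, J. Acoust. Soc. Am. **89**, 887 (1991); J. Woodhouse, Acustica **80**, 58 (1994).

[11] N. Grand, J. Gilbert and F. Laloë, Acustica **83**, 137 (1997); S. Ollivier, J.-P. Dalmont and J. Kergomard, Acta Acust. united Acust. **90**, 1192 (2004).

[12] W. A. Coppel, Proc. Cambridge Philos. Soc. **51**, 41 (1955).

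[13] J. Mallet-Paret and R. D. Nussbaum, Ann. Mat. Pura Appl. **145**, 33 (1986); A. F. Ivanov and A. N. Sharkovsky, Dynamics Reported (N.S.) **1**, 164 (1992).

[14] R. Abeyaratne, C. Chu and R. D. James, Philos. Mag. A **73**, 457 (1996). For rate-independent friction derived from bristles, see P. Gidoni and A. DeSimone, arXiv:1602.05611.

[15] J. H. Smith and J. Woodhouse, J. Mech. Phys. Solids **48**, 1633 (2000).
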